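# Critical exponents and endpoint Besov spaces under the weak Bakry–Émery condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** On Dirichlet spaces with sub-Gaussian heat kernel estimates, the weak Bakry–Émery condition with Hölder exponent $\kappa$ bounds the $L^p$ Besov critical exponents, and these bounds were conjectured to be attained. We prove that for $\kappa<1$ they can be strictly improved on every such space and for every $p\neq1,2$. In the remaining cases with $p<2$, we identify the endpoint Besov spaces by means of Hausdorff measures.

## Introduction

### Bird's eye view

Let $(X,d)$ be a metric space with relatively compact balls, and let $\mu$ be a Radon measure with $\mu(B(x,r))\simeq r^{d_H}$ for all $x$ and $r>0$. Let $(\mathcal E,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$. We assume that its semigroup $P_t=e^{tL}$ has a continuous kernel such that, for some $d_W\ge2$,
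$$
c\,t^{-\frac{d_H}{d_W}}e^{-C(d(x,y)^{d_W}/t)^{1/(d_W-1)}}\le p_t(x,y)\le C\,t^{-\frac{d_H}{d_W}}e^{-c(d(x,y)^{d_W}/t)^{1/(d_W-1)}}.\tag{0.1}
$$
Then $P_t1=1$. We also assume throughout the weak Bakry–Émery condition: for some $0<\kappa<d_W$,
$$
|P_tg(x)-P_tg(y)|\le C\,d(x,y)^\kappa\,t^{-\kappa/d_W}\|g\|_\infty.\tag{BE}
$$
This is the framework of Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev [ABC+18, Chapter 5]. Put
$$
J^p_tf(x)=P_t(|f-f(x)|^p)(x),\qquad \|f\|_{p,\alpha}=\sup_{t>0}t^{-\alpha}\Big(\int_XJ_t^pf\,d\mu\Big)^{1/p}.
$$
The Besov space $\mathbf B^{p,\alpha}$ consists of the $f\in L^p$ with finite seminorm. The critical exponent $\alpha_p^*$ is the infimum of the $\alpha$ for which this space is trivial.

Set
$$
\beta_p=\Big(1-\frac2p\Big)\frac{\kappa}{d_W}+\frac1p .
$$
In [ABC+18, §§5.5–5.8] it is shown that $P_t$ maps $L^p$ into $\mathbf B^{p,\beta_p}$ for $p\ge2$, and that a dual pseudo-Poincaré inequality holds for $1\le p\le2$. Consequently,
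$$
\alpha_p^*\le\beta_p\quad(1\le p\le2),\qquad \alpha_p^*\ge\beta_p\quad(p\ge2).\tag{0.2}
$$
Equality is conjectured there, possibly under additional conditions.

We show that equality for a single $p\ne1,2$ forces $\kappa\ge1$, so that the heat kernel must be Lipschitz. We then describe the endpoint space in the cases with $p<2$ where equality can occur. Write
$$
\sigma=d_H-d_W+\kappa,\qquad D=d_H-d_W+2\kappa .
$$

| Range | Critical exponent | The space $\mathbf B^{p,\beta_p}$ |
|---|---|---|
| $\kappa<1$, $p>2$ | $\alpha_p^*>\beta_p$ | is not critical |
| $\kappa<1$, $1<p<2$ | $\alpha_p^*<\beta_p$ | is $\{0\}$ |
| any $\kappa$, $p=1$ | equality can occur | is described by $\mathcal H^\sigma$ |
| $\kappa\ge1$, $1<p<2$ | equality can occur | is described by $\mathcal H^D$ |

The idea behind the first two rows is to test a regular function against a Lipschitz function. This shows that a definite part of its energy lies on balls of small radius $\theta$ where its oscillation is $O(\theta)$, far below $\theta^\kappa$. Condition (BE) prevents the oscillation from recovering at smaller scales, so these losses accumulate.

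### Summary of results and structure of the paper

**Sections 1–3.** After localizing (BE), we prove the main result.

**Theorem 1.** *Assume $\kappa<1$, and let $1<p<2<q$ be conjugate exponents. There are $\delta>0$ and $C>0$ such that, for all $t>0$, $g\in L^q$ and $f\in L^p$,*
$$
\|P_tg\|_{q,\beta_q+\delta}\le C\,t^{-\beta_q-\delta}\|g\|_q,\tag{0.3}
$$
$$
\|P_tf-f\|_p\le C\,t^{\beta_p-\delta}\liminf_{s\to0}s^{-(\beta_p-\delta)}\Big(\int_XJ^p_sf\,d\mu\Big)^{1/p}.\tag{0.4}
$$
*In particular, $\alpha_p^*\le\beta_p-\delta$ and $\alpha_q^*\ge\beta_q+\delta$.*

The theorem applies even when $\kappa$ is the optimal exponent in (BE). Earlier work on exact values treats particular fractals, such as the gasket [HPS04] and the Vicsek set [BC23], or assumes that $p$-energies with Poincaré and capacity bounds exist, as in [Yan26]. See [ABC26] for graphs. We need neither self-similarity nor a $p$-energy.

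**Section 4.** For $p=1$ the exponent cannot be improved in general, and we strengthen the conclusion instead. Let $\partial^*E$ be the set of points where both $E$ and its complement have positive upper density.

**Theorem 2.** *There are $C,\Lambda\ge1$ such that the following hold, where $B$ is any ball and $r$ is its radius.*

1. *For $f\in L^1$,*
$$\int_B|f-f_B|\,d\mu\le Cr^{d_W-\kappa}\liminf_{t\to0}t^{-\beta_1}\int_{\Lambda B}J_t^1f\,d\mu .$$
2. *For every measurable set $E$, with infinite values allowed,*
$$\|\mathbf 1_E\|_{1,\beta_1}\simeq\liminf_{t\to0}t^{-\beta_1}\int_XJ^1_t\mathbf 1_E\,d\mu\simeq\mathcal H^\sigma(\partial^*E),$$
$$\min\{\mu(B\cap E),\mu(B\setminus E)\}\le Cr^{d_W-\kappa}\,\mathcal H^\sigma(\partial^*E\cap\Lambda B).$$
3. *For $f\in L^1$, with an upper integral on the right,*
$$\|f\|_{1,\beta_1}\simeq\int_{\mathbb R}\mathcal H^\sigma(\partial^*\{f>s\})\,ds .$$

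Thus $\mathbf B^{1,\beta_1}$ is nontrivial exactly when some set of finite positive measure has $\mathcal H^\sigma(\partial^*E)<\infty$.

The global comparison of the supremum with the lower limit, and an upper bound by Minkowski content, are in [ABC+21]. Poincaré inequalities on nested fractals are studied in [BC20]. In the Gaussian case with a 1-Poincaré inequality, part 2 follows from [Amb01, Lah20, MMS16].

**Section 5.** Let
$$\operatorname{Lip}_\kappa f(x)=\limsup_{r\to0}\fr\frac{r^{-\kappa}}{\mu(B(x,r))}\int_{B(x,r)}|f-f_{B(x,r)}|\,d\mu .$$
The next result extends the Vicsek set formula of [BC23], where $\kappa=D=1$.

**Theorem 3.** *Let $1<p<2$. There is $\Lambda\ge1$ such that $f\in L^p$ belongs to $\mathbf B^{p,\beta_p}$ if and only if some nonnegative $g\in L^p(\mathcal H^D)$ satisfies*
$$\int_B|f-f_B|^p\,d\mu\le r^{d_W+(p-2)\kappa}\int_{\Lambda B}g^p\,d\mathcal H^D$$
*for every ball $B$ of radius $r$. In that case one can take $g=C\operatorname{Lip}_\kappa f$, and*
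$$\|f\|^p_{p,\beta_p}\simeq\int_X(\operatorname{Lip}_\kappa f)^p\,d\mathcal H^D .$$

## 1. Preliminaries

Unless indicated, constants depend only on the standing assumptions and on $p$. Balls are open, $KB$ is the concentric dilate of $B$, and $A_r$ is the open $r$-neighborhood of $A$. We write $f_B$ for the mean of $f$ on $B$, and $o(f,B)$ for the mean of $|f-f_B|$ on $B$.

Replacing $(d,\mu,\mathcal E)$ by $(d/r,\,r^{-d_H}\mu,\,r^{d_W-d_H}\mathcal E)$ preserves the assumptions with the same constants. We may therefore normalize any one radius to $1$. By (0.1),
$$
\int_X\Big(1+\frac{d(x,y)}r\Big)^kp_t(x,y)\,d\mu(y)\le C_k\qquad(t\le r^{d_W},\ k\ge0).\tag{1.1}
$$

**Energy measures.** The measures $\Gamma(u,v)$ are strongly local and obey the Cauchy–Schwarz, Leibniz and chain rules [FOT11, §3.2]. Write $\Gamma(u)=\Gamma(u,u)$. For bounded continuous $u,\psi\in\mathcal F$,
$$
\int\psi\,d\Gamma(u)=\mathcal E(u,u\psi)-\tfrac12\mathcal E(u^2,\psi).\tag{1.2}
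$$
By [GHL15, Theorem 1.2], (0.1) implies that, for some $\Lambda_0\ge1$ and all $u\in\mathcal F$,
$$
\int_B|u-u_B|^2d\mu\le Cr^{d_W}\Gamma(u)(\Lambda_0B).\tag{1.3}
$$

**Cutoffs and discrete convolutions.** Each ball $B=B(x,r)$ has a cutoff $\phi\in\mathcal F\cap C_c(2B)$ with
$$\mathbf 1_B\le\phi\le1,\qquad \mathcal E(\phi,\phi)\le Cr^{d_H-d_W}.$$
Indeed, take $\phi=\min\{1,(3P_t\mathbf 1_{\frac32B}-1)_+\}$ with $t=(cr)^{d_W}$ and $c$ small.

Given $\rho>0$, choose a maximal $\rho$-separated set $\{x_i\}$, and let $\phi_i$ be a cutoff for $B_i=B(x_i,\rho)$. For $f\in L^1_{loc}$ put
$$f_\rho=\sum_if_{B_i}\phi_i\Big/\sum_i\phi_i .$$
This function is continuous and locally in $\mathcal F$, and $f_\rho\to f$ in $L^1_{loc}$ as $\rho\to0$. On $B_i$ it is a convex combination of boundedly many means $f_{B_j}$ with $B_j\subset4B_i$. Hence
$$
\operatorname{osc}_{B_i}f_\rho\le C\,o(f,4B_i),\qquad\Gamma(f_\rho)(B_i)\le C\rho^{d_H-d_W}o(f,4B_i)^2.\tag{1.4}
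$$

**Hausdorff measures.** For real $s$, let $\mathcal H^s_r(A)$ be the infimum of $\sum r_j^s$ over covers of $A$ by balls of radii $0<r_j\le r$. Put $\mathcal H^s=\sup_r\mathcal H_r^s$. For a finite Borel measure $\nu$ and a Borel set $A$, the $5r$-covering lemma gives
$$
\limsup_{r\to0}r^{-s}\nu(B(x,r))\ge a\ \text{ on }A\quad\Longrightarrow\quad a\,\mathcal H^s(A)\le C\nu(A).\tag{1.5}
$$

## 2. A local form of the weak Bakry–Émery condition

Put
$$N=d_H+d_W,\qquad W_{x,r}(y)=(1+d(x,y)/r)^N,\qquad [g]_{x,r}=\|g/W_{x,r}\|_\infty .$$
Since $W_{x,r}(z)\le W_{x,r}(y)W_{y,r}(z)$, estimate (1.1) gives
$$
|P_tg(y)|\le CW_{x,r}(y)[g]_{x,r}\qquad(t\le r^{d_W}).\tag{2.1}
$$
Also, for $0<\varepsilon\le1$,
$$
W_{x,r}(y)\le C_K\,\varepsilon^NW_{x,\varepsilon r}(y)\qquad\text{if }d(x,y)\ge r/K.\tag{2.2}
$$

Estimates like the next one are known in the Gaussian case [CJKS20] and for $\kappa=d_W-d_H$ [GY24].

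**Lemma 2.1.** *For bounded $g$, $d(x,y)\le r$ and $t=r^{d_W}$,*
$$|P_tg(x)-P_tg(y)|\le C\,(d(x,y)/r)^\kappa\,[g]_{x,r}.$$

*Proof.* Fix $x\neq y$ and put $d=d(x,y)$. For any $r>0$, let $H(r)$ be the supremum of the left side over bounded $g$ with $[g]_{x,r}\le1$.

Write $P_tg=P_{(\varepsilon r)^{d_W}}v$, where $[v]_{x,r}\le C$ by (2.1). Apply (BE) to $v\mathbf 1_{B(x,r)}$ and (2.2) to the rest of $v$. This gives
$$H(r)\le C(d/\varepsilon r)^\kappa+C\varepsilon^NH(\varepsilon r).$$
Fix $\varepsilon<1$ with $C\varepsilon^{N-\kappa}\le1/2$. Then $\tilde H(r)=(r/d)^\kappa H(r)$ satisfies $\tilde H(r)\le C+\tilde H(\varepsilon r)/2$. By (2.1), $\tilde H\le C$ on $[\varepsilon d,d]$. Iteration bounds it on $[d,\infty)$. ∎

Let $\mathcal S$ be the set of bounded $u\in\operatorname{dom}(L)$ for which $Lu$ is bounded. By (BE), the identity
$$
u=P_tu-\int_0^tP_sLu\,ds\tag{2.3}
$$
provides a continuous version of $u$, for which (2.3) holds everywhere. For $u\in\mathcal S$ define
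$$\omega(x,r)=[u-u(x)]_{x,r}+r^{d_W}[Lu]_{x,r}.$$
This is continuous in $x$. We often use that $\omega(y,r')\le C_K\omega(x,r)$ when $d(x,y)\le Kr$ and $r/K\le r'\le Kr$.

**Lemma 2.2.** *For $u\in\mathcal S$ and $0<\varepsilon\le1$:*

(a) $\omega(x,\varepsilon r)\le C\varepsilon^\kappa\omega(x,r)$;

(b) $\Gamma(u)(B(x,r))\le Cr^{d_H-d_W}\omega(x,r)^2$;

(c) $\omega(x,\varepsilon r)^2\le C_\varepsilon r^{d_W-d_H}\Gamma(u)(B(x,r))+C\varepsilon^{2d_W}\omega(x,r)^2$;

(d) $\int_{B(x,4r)}\omega(y,\varepsilon r)^2d\mu(y)\le C\varepsilon^{d_W}r^{d_H}\omega(x,r)^2$.

*Proof.* Normalize $r=1$ and $\omega(x,1)=1$, and let $B=B(x,1)$. The term of $\omega(x,\varepsilon)$ involving $Lu$ is at most $\varepsilon^{d_W}$.

(a) Let $d=d(x,y)\le1$. For $s\le1$,
$$|P_sLu(x)-P_sLu(y)|\le Cd^\kappa s^{-\kappa/d_W}.$$
This follows from Lemma 2.1 if $s\ge d^{d_W}$, and from (2.1) otherwise. Apply Lemma 2.1 also to $P_1(u-u(x))$. Then (2.3) gives
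$$|u(x)-u(y)|\le Cd^\kappa\le C\varepsilon^\kappa W_{x,\varepsilon}(y).$$
For $d>1$, use (2.2).

(b) Let $\psi=\int_0^1P_s\mathbf 1_B\,ds$. Then $\psi\ge c$ on $B$, and $L\psi=P_1\mathbf 1_B-\mathbf 1_B$. Since $\int L\psi\,d\mu=0$ and $\int\psi Lu\,d\mu=\int uL\psi\,d\mu$, formula (1.2) becomes
$$\int\psi\,d\Gamma(u)=-\int\psi\,(u-u(x))Lu\,d\mu+\tfrac12\int(u-u(x))^2L\psi\,d\mu .$$
The right side is at most $\int(\psi+P_1\mathbf 1_B)W_{x,1}^2\,d\mu$, which is bounded by (1.1).

(c) Let $B'=\Lambda_0^{-1}B$. By (2.2), points outside $\frac12B'$ contribute at most $C\varepsilon^N$ to $\omega(x,\varepsilon)$. For $y\in\frac12B'$ and $t=\varepsilon^{d_W}$, (2.3) and (2.1) give
$$|u(y)-u_{B'}|\le\int p_t(y,z)|u(z)-u_{B'}|\,d\mu(z)+C\varepsilon^{d_W}.$$
By (1.3), the integral over $B'$ is at most $C_\varepsilon\Gamma(u)(B)^{1/2}$. Outside $B'$ we have $|u(z)-u_{B'}|\le Cd(y,z)^N$, so the remaining integral is at most $C\varepsilon^N$. Apply this bound to both $y$ and $x$.

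(d) Put $I(\rho)=\rho^{-d_W}\int_{4B}\omega(y,\rho)^2d\mu(y)$. Integrate (c) with a small fixed $\varepsilon_0$, and use Fubini's theorem and (b). For $\rho\le1$ this gives
$$I(\varepsilon_0\rho)\le C\,\Gamma(u)(5B)+\tfrac12I(\rho)\le C+\tfrac12I(\rho).$$
Since $I\le C$ on $[\varepsilon_0,1]$, it is bounded on $(0,1]$. ∎

## 3. Continuity of the heat semigroup and critical exponents

In this section $\kappa<1$. The first lemma finds a ball of small oscillation that still carries energy. It is essential that $M$ does not depend on $\theta$.

**Lemma 3.1.** *For each $\eta>0$ there are $M$ and $\theta_0\in(0,1)$ with the following property. Suppose that $u\in\mathcal S$ satisfies $\omega(x_0,1)\le1$ and $\Gamma(u)(B(x_0,1))\ge\eta$. Then for every $\theta\le\theta_0$ there is $y\in B(x_0,3)$ with*
$$\omega(y,\theta)\le M\theta,\qquad\Gamma(u)(B(y,\theta))\ge c(\eta,\theta)>0 .$$

*Proof.* Let $\chi$ be a cutoff for $B=B(x_0,1)$. By Lemma 2.2(a), $u$ is $\kappa$-Hölder on $2B$ with constant $C$. Hence the $K$-Lipschitz function
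$$\ell(z)=\inf_{y\in2B}\{u(y)+Kd(y,z)\}$$
is within $CK^{-\kappa/(1-\kappa)}$ of $u$ on $2B$. Its discrete convolution satisfies $|\ell_\theta-\ell|\le3K\theta$.

Put $v=u-\ell_\theta$. The Leibniz rule and Lemma 2.2(b) give
$$\Big|\int\chi\,d\Gamma(u,v)\Big|=\Big|\int\chi vLu\,d\mu+\int v\,d\Gamma(u,\chi)\Big|\le C\sup_{2B}|v| .$$
Choose $K$, and then $\theta_0$, so that this is at most $\eta/2$. Summing over the balls $B_i=B(x_i,\theta)$ that meet $2B$, we obtain from (1.4)
$$
\frac\eta2\le\int\chi\,d\Gamma(u,\ell_\theta)\le CK\sum_i\theta^{1+(d_H-d_W)/2}\,\Gamma(u)(B_i)^{1/2}.\tag{3.1}
$$
By Lemma 2.2(b) and (d), the indices with $\omega(x_i,\theta)>M\theta$ contribute at most
$$\frac{CK}M\sum_i\theta^{d_H-d_W}\omega(x_i,\theta)^2\le\frac{CK}{M}\,\theta^{-d_W}\int_{4B}\omega(\cdot,\theta)^2d\mu\le\frac{CK}M .$$
Choose $M$ so that this is at most $\eta/4$. The other terms of (3.1) number at most $C\theta^{-d_H}$ and sum to at least $\eta/4$. The largest of them provides $y=x_i$. ∎

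We next show, by a porosity argument, that few points attain the Hölder exponent.

**Lemma 3.2.** *Let $u\in\mathcal S$ satisfy $\omega(x_0,1)\le1$, and let $\eta,\rho\in(0,1)$. The set*
$$F=\{x\in B(x_0,1):\omega(x,\rho)\ge\eta\rho^\kappa\}$$
*satisfies $\mu(F)\le C_\eta\,\rho^{\,d_W-2\kappa+c_\eta}$, where $c_\eta>0$.*

*Proof.* By Lemma 2.2(a), for $x\in F$ and $\rho\le s\le1$,
$$c\eta s^\kappa\le\omega(x,s)\le Cs^\kappa .$$
Since $\kappa<d_W$, Lemma 2.2(c) with a small $\varepsilon=\varepsilon(\eta)$ then gives
$$\Gamma(u)(B(x,s))\ge c(\eta)s^D\qquad(\rho/\varepsilon\le s\le1).$$

Apply Lemma 3.1 at scale $s$ to $u/(Cs^\kappa)$. For small $\theta\le\varepsilon$ and $\rho/\theta\le s\le1$, we find $y\in B(x,3s)$ with
$$\omega(y,\theta s)\le M(\eta)\,\theta s^\kappa,\qquad\Gamma(u)(B(y,\theta s))\ge c(\eta,\theta)s^D.$$
For $z\in B(y,2\theta s)$, Lemma 2.2(a) yields
$$\omega(z,\rho)\le CM(\eta)\,\theta^{1-\kappa}\rho^\kappa .$$
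Because $\kappa<1$, we can fix $\theta=\theta(\eta)$ with $CM(\eta)\theta^{1-\kappa}<\eta$. Then $B(y,2\theta s)$ misses $F$, and
$$B(y,\theta s)\subset B(x,4s)\setminus F_{\theta s}.$$

From now on constants may depend on $\eta$, so we may assume $\rho\le\theta$. Take a maximal $8s$-separated subset of $F$, with $n(s)$ points. The balls of radius $4s$ about these points are disjoint, and those of radius $12s$ cover $F_{4s}$. Using Lemma 2.2(b) for the upper bound, we get
$$c\,n(s)s^D\le\Gamma(u)(F_{4s}\setminus F_{\theta s}),\qquad\Gamma(u)(F_{4s})\le C\,n(s)s^D.$$
Therefore
$$\Gamma(u)(F_{\theta s})\le(1-c)\,\Gamma(u)(F_{4s})\qquad(\rho/\theta\le s\le1).$$

Iterate, starting from $\Gamma(u)(F_4)\le C$. At $s=\rho/\theta$ this gives $n(s)s^D\le C\Gamma(u)(F_{4s})\le C\rho^{c_\eta}$. Finally, $\mu(F)\le Cn(s)s^{d_H}$ and $d_H-D=d_W-2\kappa$. ∎

*Proof of Theorem 1.* Note that $qd_W\beta_q=d_W+(q-2)\kappa$. Let $u\in\mathcal S$ with $\omega(x_0,1)\le1$. Use Lemma 2.2(d) outside $F$, and Lemmas 2.2(a) and 3.2 on $F$:
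$$
\int_{B(x_0,1)}\omega(\cdot,\rho)^qd\mu\le C(\eta\rho^\kappa)^{q-2}\rho^{d_W}+C\rho^{q\kappa}\mu(F)\le\big(C\eta^{q-2}+C_\eta\rho^{c_\eta}\big)\rho^{qd_W\beta_q}.
$$
For general $u\in\mathcal S$, the right side is multiplied by $\omega(x_0,1)^q$. Integrate in $x_0$, and choose first $\eta$ and then $\rho$ small. After rescaling,
$$\|\omega(\cdot,\rho r)\|_q\le\tfrac12\rho^{d_W\beta_q}\|\omega(\cdot,r)\|_q\qquad(r>0).$$
By iteration there is $\delta>0$, with $\gamma:=\beta_q+\delta<1$, such that
$$
\|\omega(\cdot,\varepsilon r)\|_q\le C\varepsilon^{d_W\gamma}\|\omega(\cdot,r)\|_q\qquad(0<\varepsilon\le1).\tag{3.2}
$$

Let $g\in L^2\cap L^q$, $u=P_tg$ and $r=t^{1/d_W}$. Then $u\in\mathcal S$ by (0.1). If $\mathcal M$ denotes the Hardy–Littlewood maximal operator, (0.1) also gives
$$|P_th(y)|\le C(1+d(x,y)/r)^{d_H}\mathcal Mh(x),$$
and the same bound holds for $P_{t/2}$. Hence
$$\omega(\cdot,r)\le C\mathcal Mg+C\mathcal M(tLP_{t/2}g).$$
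The maximal theorem and analyticity of $P_t$ on $L^q$ imply $\|\omega(\cdot,r)\|_q\le C\|g\|_q$.

By (1.1), $J_s^qu\le C\omega(\cdot,s^{1/d_W})^q$. Thus (3.2) gives, for $s\le t$,
$$\Big(\int J_s^qu\,d\mu\Big)^{1/q}\le C(s/t)^\gamma\|g\|_q .$$
For $s>t$ the left side is at most $2\|g\|_q$. By density, (0.3) follows, and so $\alpha_q^*\ge\gamma$.

For (0.4) we use the duality argument of [ABC+18]. For $f\in L^p$ and $g\in L^q$,
$$\langle f-P_tf,g\rangle=\lim_{s\to0}\int_0^t\frac1s\langle(I-P_s)f,P_\tau g\rangle\,d\tau .$$
We have
$$\langle(I-P_s)f,h\rangle=\frac12\iint p_s(x,y)(f(x)-f(y))(h(x)-h(y))\,d\mu\,d\mu .$$
So Hölder's inequality and (0.3) bound the integrand by
$$Cs^{\gamma-1}\Big(\int J_s^pf\,d\mu\Big)^{1/p}\tau^{-\gamma}\|g\|_q .$$
Since $1-\gamma=\beta_p-\delta$, this proves (0.4).

If $f\in\mathbf B^{p,\alpha}$ with $\alpha>\beta_p-\delta$, then (0.4) gives $f=P_tf$ for all $t$. Letting $t\to\infty$ in (0.1) yields $f=0$. ∎

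**Corollary 3.3.** *If $\kappa<1$, then $\mathcal F\cap\mathbf B^{1,\beta_1}=\{0\}$. Moreover, the generalized Riesz inequality $\|f\|_{p,\beta_p}\le C\|(-L)^{\beta_p}f\|_p$ of [ABC+18, §5.8] fails for every $1<p<2$.*

*Proof.* We have $\mathcal F=\mathbf B^{2,\beta_2}$, and $\beta_p$ is affine in $1/p$. Hölder's inequality therefore gives $\mathcal F\cap\mathbf B^{1,\beta_1}\subset\mathbf B^{p,\beta_p}=\{0\}$. The Riesz inequality would put $P_t(L^p)$ in this trivial space. ∎

**Remark 3.4.** Both restrictions in Theorem 1 are needed. The Sierpiński gasket has $\kappa=\log(5/3)/\log2<1$ and $\alpha_1^*=\beta_1$ [ABC+18, §5.8]. For $\kappa=1$, equality in (0.2) holds on $\mathbb R^n$; see [BC23] for the Vicsek set.

## 4. Sets of finite perimeter

### 4.1. Two lemmas on Poincaré inequalities

Fix $1\le p<2$, and put
$$w=d_W+(p-2)\kappa,\qquad \nu_t=t^{-p\beta_p}J^p_tf\,\mu .$$
A *limit measure* of $f$ is a vague limit of $\nu_{t_n}$, where $t_n\to0$ and the total masses are bounded. For $t=\rho^{d_W}$, the lower bound in (0.1) gives
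$$
\rho^{d_H-w}\sum_{B_i\cap A\neq\emptyset}o(f,4B_i)^p\le C\nu_t(A_{5\rho}).\tag{4.1}
$$

Fix $\eta_0>0$ with $\mu(B(x,r))\ge2\eta_0(4r)^{d_H}$ for all $x,r$. For a ball $B$ of radius $r$, let $\operatorname{gap}(f,B)$ be the supremum of $b-a$ over all pairs with
$$
\mu(B\cap\{f\le a\})\ge\eta_0r^{d_H},\qquad\mu(B\cap\{f\ge b\})\ge\eta_0r^{d_H}.\tag{4.2}
$$
The first lemma is a median argument in the style of John and Strömberg.

**Lemma 4.1.** *Let $m$ be a Borel measure and $B$ a ball of radius $r$. Suppose that*
$$\operatorname{gap}(f,B(x,\rho))^p\le\rho^{w-d_H}m(B(x,\Lambda\rho))\qquad(x\in B,\ \rho\le2r).$$
*Then $\int_B|f-f_B|^pd\mu\le C_\Lambda r^wm(3\Lambda B)$.*

*Proof.* Suppose that $B''\subset B'$ has at least half the radius of $B'$. Then medians of $f$ on these two balls differ by at most $\operatorname{gap}(f,B')$. So if $a$ is a median on $B$, every Lebesgue point $x\in B$ satisfies
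$$|f(x)-a|\le2\sum_{j\ge0}\operatorname{gap}(f,B(x,2^{1-j}r)).$$
By the hypothesis and Fubini's theorem, the $j$th term has $L^p(B)$ norm at most $C_\Lambda((2^{-j}r)^wm(3\Lambda B))^{1/p}$. These bounds are summable because $w>0$. ∎

**Lemma 4.2.** *Let $m$ be finite, and suppose that $\int_B|f-f_B|^pd\mu\le r^wm(\Lambda B)$ for all balls. Then, for every Borel set $A$,*
$$\|f\|_{p,\beta_p}^p\le C_\Lambda m(X),\qquad \limsup_{t\to0}\nu_t(A)\le C_\Lambda m(\overline A).$$
*In particular, every limit measure satisfies $\nu\le C_\Lambda m$.*

*Proof.* Cover $A$ by balls of radius $R$ centered on an $R$-separated subset of $A$. Applying the hypothesis to their doubles gives
$$R^{-d_H}\int_A\int_{B(x,R)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x)\le C_\Lambda R^wm(A_{2\Lambda R}).$$
Take $R=2^k\rho$ and $t=\rho^{d_W}$. The upper bound in (0.1) yields
$$\nu_t(A)\le C_\Lambda\sum_{k\ge0}2^{-k}m(A_{2^{k+1}\Lambda\rho}).$$
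Both displayed estimates follow. For the last assertion, apply the second estimate to shrinking neighborhoods of compact sets. ∎

### 4.2. Lower bounds for boundaries

We derive isoperimetry from regular solutions of Poisson's equation, an idea used in [JKY14].

**Lemma 4.3.** *For each $\eta>0$ there are $c,\Lambda>0$ with the following property. Let $B$ be a unit ball, and let $A^0,A^1\subset B$ have measure at least $\eta$. There is $u\in\mathcal S$ with*
$$\mathcal E(u,u)\le C,\qquad\Gamma(u)(B(x,\rho))\le C\rho^D\quad(x\in X,\ \rho\le2),$$
*such that $|\Gamma(u,f)|(\Lambda B)\ge c$ whenever $f:\Lambda B\to[0,1]$ is continuous, is locally in $\mathcal F$, and satisfies*
$$\int_{A^0}f\,d\mu+\int_{A^1}(1-f)\,d\mu\le c .$$

*Proof.* Let $x_0$ be the center of $B$. Put $g=\mathbf 1_{A^1}$ and $u=\int_0^1P_sg\,ds$. Then $-Lu=g-P_1g$ and $\mathcal E(u,u)\le\mu(B)$.

By (1.1), $|u|+|Lu|\le C/W_{x_0,1}$, and hence $\omega(x,1)\le C/W_{x_0,1}(x)$. Lemma 2.2(a) and (b) give the stated bound on balls. They also give
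$$\Gamma(u)(2RB\setminus RB)\le CR^{d_H-2N}\qquad(R\ge1).$$

Let $\chi$ be a cutoff for $RB$, and set $\Lambda=2R$. Since $\int P_1g\,d\mu=\mu(A^1)$, the lower heat kernel bound gives
$$\mathcal E(u,\chi f)=\int\chi f\,(g-P_1g)\,d\mu\ge\int_{A^0}P_1g\,d\mu-c\ge c_0\eta^2-c .$$
On the other hand, the Leibniz rule gives
$$\mathcal E(u,\chi f)\le|\Gamma(u,f)|(\Lambda B)+C\big(R^{d_H-d_W}R^{d_H-2N}\big)^{1/2}.$$
The last term tends to zero as $R\to\infty$. Take $c=c_0\eta^2/3$ and $R$ large. ∎

**Lemma 4.4.** *There are $c_1>0$ and $\Lambda_1\ge1$ with the following property. If $U$ is open, $B$ has radius $r$, and both $B\cap U$ and $B\setminus U$ have measure at least $\eta_0r^{d_H}/2$, then*
$$\mathcal H^\sigma_r(\partial U\cap\overline{\Lambda_1B})\ge c_1r^\sigma .$$

*Proof.* Take $r=1$. Apply Lemma 4.3 to $A^1=B\cap U$ and $A^0=B\setminus U$, obtaining $u$ and $\Lambda_1$.

By compactness, it suffices to consider a finite cover of $\partial U\cap\overline{\Lambda_1B}$ by balls $Q_j$ of radii $r_j\le1$. Let $\phi_j$ be their cutoffs, and set
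$$\phi=1-\prod_j(1-\phi_j),\qquad f=\max\{\mathbf 1_U,\phi\}.$$
Near each point of $\Lambda_1B$, the function $f$ equals either $1$ or $\phi$. Moreover $f=1$ on $A^1$, and $\int_{A^0}f\,d\mu\le C\sum r_j^{d_H}\le C\sum r_j^\sigma$.

Thus either $\sum r_j^\sigma\ge c$ already, or Lemma 4.3 applies and gives
$$c\le\sum_j\mathcal E(\phi_j,\phi_j)^{1/2}\,\Gamma(u)(2Q_j)^{1/2}\le C\sum_jr_j^{(d_H-d_W+D)/2}=C\sum_jr_j^\sigma .\qquad∎$$

For a measurable set $E$, define the Borel sets
$$\partial_\gamma E=\Big\{x:\limsup_{r\to0}r^{-d_H}\min\{\mu(B(x,r)\cap E),\mu(B(x,r)\setminus E)\}\ge\gamma\Big\}.$$
The density of $E$ cannot pass from near $0$ to near $1$ between comparable radii. Hence $\partial^*E=\bigcup_{\gamma>0}\partial_\gamma E$.

Call a ball of radius $r$ *balanced* if $E$ and its complement both have measure at least $\eta_0r^{d_H}$ in it. The next argument follows Eriksson-Bique's method for limsup sets [EB24].

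**Lemma 4.5.** *There are $c_2,\gamma_0>0$ such that, with $\Lambda=2\Lambda_1$, every balanced ball $B$ of radius $r$ satisfies*
$$\mathcal H^\sigma_r(\partial_{\gamma_0}E\cap\Lambda B)\ge c_2r^\sigma .$$

*Proof.* Put $\gamma_0=\eta_0(2\Lambda)^{-d_H}$. Suppose that balls $Q_j$ of radii $r_j\le r$ cover $\partial_{\gamma_0}E\cap\Lambda B$, with $\sum r_j^\sigma<c_2r^\sigma$.

Call a ball $B'$ of radius $r'$ *good* if it is balanced and the $Q_j$ meeting $\Lambda B'$ satisfy $r_j\le r'$ and $\sum r_j^\sigma\le c_2(r')^\sigma$. Thus $B$ is good. We claim that, if $c_2$ is small, each good $B'$ admits arbitrarily small good balls $B''$ with $\overline{\Lambda B''}\subset\Lambda B'$.

Keep only the $Q_j$ that meet $\Lambda B'$. For small $\rho$, Lemma 4.4 applies to $B'$ and $U=\{(\mathbf 1_E)_\rho>1/2\}$. Put $S=\partial U\cap\overline{\Lambda_1B'}$. If $B_i$ meets $S$, then $1/2$ is a convex combination of means of $\mathbf 1_E$ on balls $B_k\subset4B_i$. Hence $4B_i$ is balanced.

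Let $I$ consist of those $i$ for which $B_i$ meets $S$ and $4\Lambda B_i$ meets no $Q_j$ with $r_j>\rho$. Then $S$ is covered by the $B_i$, $i\in I$, together with the balls $(4\Lambda+2)Q_j$. Each of the latter is covered by $C$ balls of radius $r_j$. So
$$c_1(r')^\sigma\le\rho^\sigma\,\#I+Cc_2(r')^\sigma .$$
Choose $c_2=c_1/(2C)$.

Each $Q_j$ with $r_j\le\rho$ meets boundedly many of the balls $4\Lambda B_i$. Therefore
$$\frac1{\#I}\sum_{i\in I}\ \rho^{-\sigma}\!\!\sum_{Q_j\cap4\Lambda B_i\neq\emptyset}\!\!r_j^\sigma\ \le\ C(r')^{-\sigma}\sum_{r_j\le\rho}r_j^\sigma\longrightarrow0\qquad(\rho\to0).$$
Thus some $4B_i$ is good, which proves the claim.

Iterating the claim produces a point $x\in\Lambda B$ that lies in $\Lambda B'$ for arbitrarily small good balls $B'$. These balls are balanced, so $x\in\partial_{\gamma_0}E$, and $x$ lies in some $Q_j$. Goodness then forces $r_j=0$, a contradiction. ∎

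### 4.3. Proof of Theorem 2

Here $p=1$, so $d_H-w=\sigma$.

*Part 1.* Let $f$ be integrable or bounded, and let $a<b$ satisfy (4.2). For small $\rho$, Lemma 4.4 applies to $\{f_\rho>s\}$ for all $s$ in the middle third of $[a,b]$. The boundary of this set lies in $\{f_\rho=s\}$. Hence
$$c_1r^\sigma\le\rho^\sigma\,\#\{i:B_i\cap\overline{\Lambda_1B}\ne\emptyset,\ s\in f_\rho(B_i)\}.$$
Integrate in $s$, and use (1.4) and (4.1). This gives, for every ball,
$$
\operatorname{gap}(f,B)\le Cr^{-\sigma}\liminf_{t\to0}\nu_t(2\Lambda_1B).\tag{4.3}
$$

Now fix $B$ and suppose that $\liminf_{t\to0}\nu_t(6\Lambda_1B)$ is finite. Along a sequence realizing it, let $m$ be a vague limit of the restrictions of $\nu_t$ to $6\Lambda_1B$. By (4.3), Lemma 4.1 applies with the measure $Cm$ and $\Lambda=4\Lambda_1$. This proves part 1.

*Part 2.* Let $m$ now be the restriction of $\mathcal H^\sigma$ to $\partial_{\gamma_0}E$. The number $\operatorname{gap}(\mathbf 1_E,B)$ is $1$ for balanced balls and $0$ otherwise. Lemmas 4.5 and 4.1 therefore give
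$$
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le\int_B|\mathbf 1_E-(\mathbf 1_E)_B|\,d\mu\le Cr^{d_W-\kappa}m(\Lambda B).\tag{4.4}
$$
This contains the relative isoperimetric inequality.

Suppose that $m$ is finite. By (4.4) and (1.5), $\gamma\mathcal H^\sigma(A)\le Cm(A)$ for Borel sets $A\subset\partial_\gamma E$. Thus $\partial_\gamma E\setminus\partial_{\gamma_0}E$ is $\mathcal H^\sigma$-null for every $\gamma$. Together with Lemma 4.2, this shows that
$$m(X)=\mathcal H^\sigma(\partial^*E),\qquad\|\mathbf 1_E\|_{1,\beta_1}\le Cm(X).$$

Conversely, suppose that $\liminf_{t\to0}\nu_t(X)<\infty$, and take a limit measure $\nu$ along a sequence realizing this lower limit. By (4.3) and Lemma 4.1, inequality (4.4) holds with $\nu$ in place of $m$, after enlarging $\Lambda$. Then (1.5) gives $m\le C\nu$. So $m(X)\le C\liminf_{t\to0}\nu_t(X)$, which completes part 2.

*Part 3.* With $E^s=\{f>s\}$, we have $J_t^1f=\int_{\mathbb R}J_t^1\mathbf 1_{E^s}\,ds$. Part 2 and Fatou's lemma give
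$$\|f\|_{1,\beta_1}\le\int_{\mathbb R}\|\mathbf 1_{E^s}\|_{1,\beta_1}\,ds\le C\|f\|_{1,\beta_1}.$$
Apply part 2 to the integrand. ∎

The following consequence was conjectured in [ABC+21].

**Corollary 4.6.** *On the unbounded Sierpiński gasket, every limit measure of $f\in\mathbf B^{1,d_H/d_W}$ is purely atomic. If $f$ is continuous, then $f=0$.*

*Proof.* Here $\kappa=d_W-d_H$ and $\sigma=0$, so $\partial^*E^s$ is finite for almost every $s$. For such $s$, (4.4) shows that $\mathbf 1_{E^s}$ has a locally constant version off $\partial^*E^s$.

Let $V$ be the countable set of cell vertices. If $x\notin V$, each cell containing $x$ is a neighborhood of $x$ that remains connected when $x$ is removed. Hence $\partial^*E^s\subset V$.

Let $\nu$ be a limit measure of $f$, and let $K$ be compact and disjoint from $V$. Part 3, the reverse Fatou lemma and Lemma 4.2 give
$$\nu(K)\le C\int_{\mathbb R}\#(\partial^*E^s\cap\overline{K_\varepsilon})\,ds\longrightarrow0\qquad(\varepsilon\to0).$$
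So $\nu$ is carried by $V$.

If $f$ is continuous, then $\partial^*E^s\subset\{f=s\}$. Since $f(V)$ is countable, $\partial^*E^s$ is empty for almost every $s$, and $f=0$ by part 3. ∎

## 5. Sobolev and Besov seminorms at the endpoint

*Proof of Theorem 3.* Sufficiency is Lemma 4.2. Conversely, let $f\in\mathbf B^{p,\beta_p}$, let $\nu$ be a limit measure along $t_n=\rho_n^{d_W}$, and put $m=(\operatorname{Lip}_\kappa f)^p\mathcal H^D$. We claim that
$$
\operatorname{gap}(f,B)^p\le Cr^{w-d_H}\,\nu(\Lambda B)^{p/2}\min\{\nu(\Lambda B),m(\Lambda B)\}^{1-p/2}.\tag{5.1}
$$

By scaling, take $r=1$, and $a=0$, $b=1$ in (4.2). Let $u$ and $\Lambda_2$ be given by Lemma 4.3 for the two sets in (4.2). For small $\rho$, that lemma applies to $h_\rho$, where $h=\min\{1,f_+\}$.

For the $B_i$ meeting $\Lambda_2B$, put
$$a_i=\rho^{-\kappa}o(f,4B_i),\qquad S_\rho=\sum_ia_i^p\rho^D,\qquad G_\rho=\sum_ia_i\mathbf 1_{B_i}.$$
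Since $o(h,\cdot)\le2\,o(f,\cdot)$, estimate (1.4) and the Cauchy–Schwarz inequality give
$$
c\le\sum_ia_i\rho^{D/2}\,\Gamma(u)(B_i)^{1/2}\le CS_\rho^{1/2}\Big(\int G_\rho^{2-p}\,d\Gamma(u)\Big)^{1/2}.\tag{5.2}
$$

Set $\Lambda=3\Lambda_2$. By (4.1), $\limsup_nS_{\rho_n}\le C\nu(\Lambda B)$. Since $\Gamma(u)(B_i)\le C\rho^D$, we also have $\int G_\rho^p\,d\Gamma(u)\le CS_\rho$. Because $2-p<p$ and $\Gamma(u)(X)\le C$, the functions $G_{\rho_n}^{2-p}$ are uniformly integrable for $\Gamma(u)$. The upper limit of their integrals is at most $C\nu(\Lambda B)^{(2-p)/p}$.

Moreover, $\limsup_nG_{\rho_n}\le C\mathbf 1_{\Lambda B}\operatorname{Lip}_\kappa f$ everywhere, and $\Gamma(u)\le C\mathcal H^D$. The reverse Fatou lemma and Hölder's inequality therefore give
$$\limsup_n\int G_{\rho_n}^{2-p}\,d\Gamma(u)\le C\int_{\Lambda B}(\operatorname{Lip}_\kappa f)^{2-p}\,d\Gamma(u)\le C\,m(\Lambda B)^{(2-p)/p}.$$
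Inserting these bounds in (5.2) proves (5.1).

By (5.1) and Lemma 4.1,
$$
\int_B|f-f_B|^p\,d\mu\le Cr^w\nu(3\Lambda B).\tag{5.3}
$$
Hence $(\operatorname{Lip}_\kappa f(x))^p\le C\limsup_{r\to0}r^{-D}\nu(B(x,r))$. Apply (1.5) on the dyadic level sets of $\operatorname{Lip}_\kappa f$ and on the set where it is infinite. This gives $m\le C\nu$.

Next, Young's inequality bounds the right side of (5.1) by $r^{w-d_H}(\varepsilon\nu+C_\varepsilon m)(\Lambda B)$. Lemmas 4.1 and 4.2 give $\nu\le C(\varepsilon\nu+C_\varepsilon m)$, with $C$ independent of $\varepsilon$. Since $\nu$ is finite, $\nu\le Cm$.

Now (5.3) is the required Poincaré inequality, and Lemma 4.2 yields
$$\|f\|_{p,\beta_p}^p\le Cm(X)\le C\nu(X)\le C\|f\|_{p,\beta_p}^p .\qquad∎$$

**Remark 5.1.** Theorem 1 shows that a Lipschitz heat kernel is necessary for equality in (0.2) when $p\neq1,2$. We do not claim that it is sufficient. Our gap $\delta$ depends on the constants in the standing assumptions as well as on the exponents.
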